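\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wW}{\widehat W}
\newcommand{\wQ}{\widehat Q}

\begin{document}

\title{Multi-Point Probabilities of Random\\ 312-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the graph of a uniformly random $312$-avoiding permutation of $1,\ldots,N$ contains $k$ specified points. We give an exact formula for every configuration. For fixed $k$ we obtain a Brownian approximation, with an optimal error term, that is uniform over all configurations on or below the diagonal. For separated points it reduces to a product of $k+1$ powers. We find the order of separation that this product formula needs, which in general exceeds $\sqrt N$ by a logarithmic factor. For evenly spaced points the product formula holds as long as $k=o(N^{1/5})$, and the exponent $1/5$ is best possible.
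\end{abstract}

\section{Introduction}

A permutation $\sigma=\sigma_1\ldots\sigma_N$ avoids $312$ if there are no indices $a<b<c$ with $\sigma_b<\sigma_c<\sigma_a$. The set $S_N(312)$ of these permutations has $C_N=\frac1{N+1}\binom{2N}{N}$ elements. Let $P_N$ be the uniform distribution on it. For a set $\Gamma$ of $k$ points of $\{1,\ldots,N\}^2$, we write $P_N(\Gamma)$ for the probability that $\sigma_i=j$ for every $(i,j)\in\Gamma$.

Madras and Pehlivan \cite{MP} found exact formulas for $P_N(\Gamma)$ for one or two points below the diagonal, and a recursion for $k$ decreasing points. Their main asymptotic theorems treat $k=1$ and $k=2$. They assume that all coordinates are at distance of order $N$ from each other and from $1$ and $N$, and they have relative error $O(N^{-1/2+\theta})$ for each $\theta>0$. The same paper describes the points at bounded distance from the lower right corner, or from a given point.

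Miner and Pak \cite{MiP} independently found the one-point asymptotics, and followed them through several regimes near the diagonal. Hoffman, Rizzolo and Slivken \cite{HRS1,HRS2} described the bulk of the graph and the fixed points in terms of Brownian excursion. Local limits were obtained by Borga \cite{Bo} and Pinsky \cite{Pi}. To our knowledge, the estimates of \cite{MP} have remained the best available for several points in general position.

This paper treats any number of points, and removes the separation hypothesis. Represent a point $(i,j)$ with $j\le i$ by the chord from $j$ to $i$ in a circle of circumference $N+1$. If two chords meet, then $P_N(\Gamma)=0$. Otherwise the chords cut the disc into $k+1$ faces. Let $\ell_0,\ldots,\ell_k$ be the total lengths of the circular arcs that bound these faces. We show that for separated points $P_N(\Gamma)$ is asymptotic to
\begin{equation}\label{eq:Pi}
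\Pi_N(\Gamma)\;=\;\frac{N^{3/2}}{(2\sqrt\pi)^{k}}\prod_{b=0}^k\ell_b^{-3/2}.
\end{equation}
For $k\le2$ this gives the three formulas of \cite{MP}, and under their hypotheses we obtain the optimal error $O(N^{-1/2})$. We deduce (\ref{eq:Pi}) from Theorem \ref{thm:uniform}, an approximation that holds however close the points come to the diagonal, to the boundary or to each other. Above the diagonal we give only the exact formula.

We use the same coding by Dyck paths as \cite{HRS1}. Cutting such a path at marked steps is a familiar idea. It appears in \cite{MP}, and Kroes and Spiro \cite{KS} use it to count noncrossing matchings with given arcs by a product of Catalan numbers. In our problem a point does not determine the location of its arc, which is displaced by an unknown height. Most of the work lies in summing over these heights uniformly.

Section 2 states the results. Section 3 collects facts about Dyck paths and random walk kernels, and Section 4 proves the exact formula. Section 5 proves the asymptotic results for fixed $k$ and their sharpness. Section 6 lets $k$ grow with $N$.

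\section{Main Results}

\begin{defi}\label{def:tree}
A \emph{configuration} is a set $\Gamma=\{(i_a,j_a):1\le a\le k\}$ in $\{1,\ldots,N\}^2$ with $k\ge1$, $j_1<\cdots<j_k$ and distinct $i_a$, no three points of which form the pattern $312$. Put $(i_0,j_0)=(N+1,0)$. Call $b$ an \emph{ancestor} of $a$ if $j_b<j_a$ and $i_a<i_b$. Two incomparable ancestors of $a$ would form a $312$ with $a$, so this relation makes $\{0,\ldots,k\}$ a tree with root $0$.

If $b$ has children $c_1<\cdots<c_r$, where $r=r_b\ge0$, the \emph{gaps of $b$} are the $r+1$ numbers
\[
j_{c_1}-j_b,\quad j_{c_2}-i_{c_1},\quad\ldots,\quad j_{c_r}-i_{c_{r-1}},\quad i_b-i_{c_r}.
\]
The first and last are \emph{side gaps}, and the others are \emph{middle gaps}. If $r=0$, there is a single \emph{leaf gap} $i_b-j_b$. Let $\ell_b$ be the sum of the gaps of $b$. We denote all the gaps by $G_s$, $0\le s\le 2k$. Their sum is $N+1$. Each $a\ge1$ is \emph{adjacent} to the two gaps of its parent that involve $j_a$ or $i_a$.
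\end{defi}

For example, let $N=20$ and $\Gamma=\{(18,3),(8,6),(16,12)\}$. The root has one child, and side gaps $3$ and $3$. That child has side gaps $3$ and $2$ and a middle gap $4$. Its two children have leaf gaps $2$ and $4$.

\begin{defi}
For $x\in(0,\infty)^k$, let $D_0=0$, and let $D_c=D_b+x_c$ when $c$ is a child of $b$. To each gap we attach a time $T_s$, endpoints $u_s,v_s$ and a displacement $d_s$, all functions of $x$. Here $*$ is a formal symbol.
\[
\begin{array}{l|ccc}
\text{type of gap}&T_s&(u_s,v_s)&d_s\\ \hline
\text{leaf gap of }b&G_s+D_b&(*,*)&0\\
\text{side gap adjacent to }c&G_s-x_c/2&(x_c,*)&x_c\\
\text{middle gap adjacent to }c<c'&G_s-(D_c+D_{c'})/2&(x_c,x_{c'})&|x_c-x_{c'}|
\end{array}
\]
Let $p_n^+(u,v)$ be the probability that simple random walk from $u$ stays positive for $n$ steps and ends at $v$, with $p_n^+=0$ for $n<0$. Define
\begin{align*}
K_T(u,v)&=p^+_{2T}(u,v),&Q_T(u,v)&=(\pi T)^{-1/2}\big(e^{-(u-v)^2/4T}-e^{-(u+v)^2/4T}\big),\\
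K_T(u,*)&=p^+_{2T-1}(u,1),&Q_T(u,*)&=\pi^{-1/2}T^{-3/2}\,u\,e^{-u^2/4T},\\
K_T(*,*)&=p^+_{2T-2}(1,1),&Q_T(*,*)&=\pi^{-1/2}T^{-3/2},
\end{align*}
with $Q_T=0$ for $T\le0$. Finally, let
\[
w(x)=\prod_sK_{T_s}(u_s,v_s)\quad(x\in\N^k),\qquad
W(x)=\prod_sQ_{T_s}(u_s,v_s)\quad(x\in(0,\infty)^k).
\]
\end{defi}

Our first result holds for points anywhere in the square.

\begin{thm}\label{thm:exact}
For every configuration $\Gamma$,
\[
P_N(\Gamma)=\frac{4^{N-k}}{C_N}\sum_{x\in\N^k}w(x).
\]
\end{thm}

\begin{defi}
A configuration is \emph{admissible} if $j_a\le i_a$ for all $a$, and any two of the intervals $[j_a,i_a]$ are nested or disjoint. Its leaf gaps are then nonnegative, and its other gaps are positive. For such a configuration we put
\begin{gather*}
g=\text{the smallest side or middle gap},\qquad H=\text{the smallest leaf or middle gap},\\
I=\int_{(0,\infty)^k}W(x)\,dx,\qquad B_N(\Gamma)=4^{-k}\sqrt\pi\,N^{3/2}\,I.
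\end{gather*}
\end{defi}

We shall see in Section 4 that all other sets of points on or below the diagonal have probability zero.

\begin{notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letters $c$ and $C$, when used as constants, are positive and may change from line to line. Unless we say otherwise, all constants depend only on $k$.
\end{notation}

\begin{thm}\label{thm:uniform}
Fix $k$. For all $N$ and all admissible configurations of $k$ points:

\noindent(a) $P_N(\Gamma)=B_N(\Gamma)\,\big(1+O(g^{-1/2})\big)$;

\noindent(b) $P_N(\Gamma)\asymp B_N(\Gamma)$ whenever $P_N(\Gamma)>0$.
\end{thm}

Thus $P_N\sim B_N$ as soon as $g\to\infty$, however slowly and whatever the relative sizes of the gaps. Leaf gaps are unrestricted, so fixed points are allowed. For $k=1$ and a leaf gap of order $\sqrt N$, an integral of this kind appears in \cite{MiP}. The next theorem evaluates $B_N$ for separated points.

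\begin{thm}\label{thm:product}
For each $k$ there is a constant $A_k$ such that, for every admissible configuration of $k$ points with
\begin{equation}\label{eq:sep}
H\ \ge\ A_k\sqrt{N\log\big(2+\sqrt N/g\big)},
\end{equation}
we have
\[
P_N(\Gamma)=\Pi_N(\Gamma)\left(1+O\Big(\frac1{\sqrt g}+\frac{\sqrt N}{H}\Big)\right).
\]
\end{thm}

In particular $P_N\sim\Pi_N$ whenever the smallest gap divided by $\sqrt N$ tends to infinity. If all gaps are at least $\epsilon N$ for a fixed $\epsilon>0$, the relative error is $O(N^{-1/2})$.

Two increasing points have probability zero when $j_2\le i_1$, and probability of order $N^{-3}$ under the hypotheses of \cite{MP}. Theorem \ref{thm:uniform} gives the transition between these cases.

\begin{cor}\label{cor:two}
Let $j_1<i_1<j_2<i_2$. Suppose that the middle gap $G=j_2-i_1$ satisfies $G\to\infty$ and $G=O(\sqrt N)$, and that the other four gaps are of order $N$. Let $\alpha=j_1$ and $\beta=N+1-i_2$. Then
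\[
P_N(\Gamma)\ \sim\ \Pi_N(\Gamma)\,\sqrt{\frac2\pi}\int_0^{G\sqrt{(\alpha+\beta)/(2\alpha\beta)}}t^2e^{-t^2/2}\,dt .
\]
\end{cor}

The following examples show that the error terms above cannot be lowered, and that in general (\ref{eq:sep}) cannot be weakened by more than a constant factor.

\begin{prop}\label{prop:sharp}
Let $N\to\infty$.

\noindent(a) If $N=2g-1$ and $\Gamma=\{(g,g)\}$, then $P_N/B_N-1\asymp g^{-1/2}$.

\noindent(b) If $\Gamma=\{(i,g)\}$ with $g$ fixed and $i\sim N/2$, then $P_N/\Pi_N\to1-4^{-g}\binom{2g}g$.

\noindent(c) If $\Gamma=\{(i,j)\}$ with $j,N-i\ge N/3$ and $\sqrt N\le H\le cN$, where $c$ is a small constant, then $1-P_N/\Pi_N\asymp\sqrt N/H$.

\noindent(d) Let $g=o(\sqrt N)$ and $H=\big\lfloor\sqrt{N\log(\sqrt N/g)/12}\big\rfloor$. There are admissible configurations of three points with these values of $g$ and $H$ for which $P_N/\Pi_N\to\infty$.
\end{prop}

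Our last theorem lets the number of points grow.

\begin{thm}\label{thm:growing}
Fix $\epsilon>0$. If $k\le N^{1/5}$ and all gaps are at least $\epsilon N/k$, then
\[
P_N(\Gamma)=\Pi_N(\Gamma)\big(1+O(k^{5/2}N^{-1/2})\big),
\]
with a constant depending only on $\epsilon$. For every sufficiently small $c>0$ there are such configurations, with $\epsilon=1/4$ and $k\sim cN^{1/5}$, for which $\limsup P_N/\Pi_N<1$.
\end{thm}

\section{Terminology and Useful Results}

\subsection{Permutations and Dyck Paths}

A Dyck path of length $2N$ goes from height $0$ to height $0$ in $2N$ steps $\pm1$ and is never negative. Number its up-steps $1,\ldots,N$ from left to right, and do the same for its down-steps. An up-step that ends at height $D$ is \emph{matched} with the first later down-step that starts at height $D$. Put $\sigma_i=j$ when down-step $i$ is matched with up-step $j$. This is the classical stack bijection from Dyck paths onto $S_N(312)$ \cite[Section 2.2.1]{Kn}.

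\subsection{Approximations of Kernels}

Constants in this subsection are absolute. We write $d$ for $|u-v|$, $u$ or $0$, according as the endpoints are $(u,v)$, $(u,*)$ or $(*,*)$. Then $Q_T=q_T\,e^{-d^2/4T}$, where the \emph{prefactor} $q_T$ is $\pi^{-1/2}$ times
\[
T^{-1/2}(1-e^{-uv/T}),\qquad uT^{-3/2},\qquad\text{or}\qquad T^{-3/2}.
\]
The following facts are read off from these expressions.

\begin{lem}\label{lem:Q}
Let $T>0$.

\noindent(a) $q_T$ is nonincreasing in $T$, and $T^{3/2}q_T$ is nondecreasing in $T$. Hence $Q_T\le(T'/T)^{3/2}Q_{T'}$ for $T'\ge T$, and $e^{d^2/8T}Q_T\le2^{3/2}Q_{2T}$.

\noindent(b) $0\le\partial_u\log q_T\le1/u$, and likewise for $v$.

\noindent(c) $|\partial_T^m\log Q_T|\lesssim(1+d^2/T)\,T^{-m}$ for $m=1,2$.
\end{lem}

The function $\frac12Q_T(u,v)$ is the transition density at time $2T$ of Brownian motion killed at $0$. Replacing an endpoint by $*$ amounts to differentiating in it at $0$. Therefore
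\begin{equation}\label{eq:semi}
\int_0^\infty Q_T(z,u)\,Q_{T'}(z,v)\,dz=2\,Q_{T+T'}(u,v)\qquad\text{for }u,v\in(0,\infty)\cup\{*\},
\end{equation}
where $Q_T(*,v)$ means $Q_T(v,*)$.

Let $p_n(d)=2^{-n}\binom{n}{(n+d)/2}$. For $T>0$, the reflection principle gives
\[
K_T(u,v)=p_{2T}(u-v)-p_{2T}(u+v),\qquad K_T(u,*)=\frac uT\,p_{2T}(u).
\]
For integers $T\ge1$, Stirling's formula gives
\begin{equation}\label{eq:leaf}
K_T(*,*)=\frac{C_{T-1}}{4^{T-1}}=Q_T(*,*)\Big(1+\frac3{8T}+O(T^{-2})\Big)\asymp T^{-3/2}.
\end{equation}
We also use the local limit theorem in the form given in \cite[Section 2.5]{LL} and \cite[Section 5]{MP}. If $T>0$, $0\le d\le2T$ and $2T-d$ is even, then
\begin{equation}\label{eq:llt}
p_{2T}(d)=(\pi T)^{-1/2}e^{-d^2/4T}\exp\big(O(T^{-1}+d^4T^{-3})\big).
\end{equation}

\begin{lem}\label{lem:K}
Consider endpoints $(u,v)$ or $(u,*)$ with $u,v\in\N$. Let $T>0$ be such that $2T-d$ is an even integer, and put $\eta=(1+d^2/T)/\sqrt T$. Then:

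\noindent(a) $K_T\lesssim Q_T$;

\noindent(b) $K_T\gtrsim e^{-C\eta^2}Q_T$ if $d\le2T$;

\noindent(c) $K_T=Q_T(1+O(\eta))$ if $\eta$ is sufficiently small.
\end{lem}

\begin{proof}
We may assume $d\le2T$, since otherwise $K_T=0$. With $\gamma=(d+1)/(2T+1)$ we have $p_{2T}(d+2)/p_{2T}(d)=(1-\gamma)/(1+\gamma)\le e^{-2\gamma}$. Multiplying these inequalities gives
\[
p_{2T}(d)\lesssim T^{-1/2}e^{-d^2/(4T+2)}\lesssim T^{-1/2}e^{-d^2/4T}.
\]
Together with (\ref{eq:llt}), this proves the lemma for $(u,*)$.

For endpoints $u\ge v$, let $\zeta=uv/T$. Then $K_T=p_{2T}(d)(1-\psi)$, where
\[
\psi=\frac{p_{2T}(u+v)}{p_{2T}(d)}=\prod_{m=1}^v\Big(1-\frac{d+2m-1}{T+d/2+m}\Big)^+ .
\]
The numerators sum to $uv$. The denominators lie in $[T,2T]$, unless $\psi=0$. Hence $1-\zeta\le\psi\le e^{-\zeta/2}$, so $1-\psi\asymp1-e^{-\zeta}$. This gives (a) and (b).

For (c), it remains to show that $|\psi-e^{-\zeta}|\lesssim\eta\min(1,\zeta)$. If $u+v\le T/2$, then $-\log\psi=\zeta(1+O((u+v)/T))$, and $(u+v)/T\le d/T+2\sqrt{\zeta/T}\lesssim\eta(1+\sqrt\zeta)$. So $|\psi-e^{-\zeta}|\lesssim\eta\,\zeta(1+\sqrt\zeta)e^{-\zeta/2}$, which suffices. If $u+v>T/2$, then $\zeta\gtrsim T$, because $d\le T/4$ for small $\eta$. Both $\psi$ and $e^{-\zeta}$ are then at most $e^{-cT}$.
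\end{proof}

\section{Proof of the Exact Result}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take a Dyck path whose permutation contains $\Gamma$, and mark up-step $j_a$ and down-step $i_a$ for each $a\ge1$. Two matched pairs of steps are nested or disjoint. The pair of $a$ lies inside the pair of $b$ exactly when $b$ is an ancestor of $a$. So the marked steps cut the path into $2k+1$ pieces, one for each gap.

Let $D_a$ be the height after up-step $j_a$. These heights come from a unique $x\in\N^k$. Up-step $j_a$ ends at time $2j_a-D_a$, and down-step $i_a$ starts at time $2(i_a-1)+D_a$. For $a=0$ these expressions give the two ends of the path. Subtracting, we find that a piece has $2T_s$, $2T_s-1$ or $2T_s-2$ steps, according as it belongs to a middle, side or leaf gap.

A piece belonging to a gap of $b$ stays at height at least $D_b$. Lower it by $D_b-1$. It becomes a positive walk, with height $x_c$ at an end that touches a marked step of a child $c$, and height $1$ at any other end.

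Conversely, choose $x\in\N^k$ and such a walk for every gap, and join the walks by marked steps. We obtain a Dyck path. The times and heights of the marked steps of $a$ show that they are up-step $j_a$ and down-step $i_a$. They are matched, because the path stays at height at least $D_a$ between them. The pieces have $2N-2k$ steps in total, so the number of paths for a given $x$ is $4^{N-k}w(x)$.
\end{proof}

Suppose that $j_a<j_b$ and $i_a<i_b$. In any path as above, down-step $i_a$ precedes up-step $j_b$. Hence $j_b>i_a$. This shows that a set of points on or below the diagonal has probability zero unless it is admissible.

For an admissible $\Gamma$, the times of side and middle gaps are nonincreasing in $x$. Writing $\mathbf 1=(1,\ldots,1)$, we obtain
\begin{equation}\label{eq:pos}
P_N(\Gamma)>0\iff T_s(\mathbf 1)\ge0\text{ for every middle gap}\iff w(\mathbf 1)>0.
\end{equation}

\section{Asymptotics of Probabilities}

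\subsection{The Uniform Approximation}

Fix an admissible $\Gamma$. A primed sum runs over the non-leaf gaps. For such a gap, $T_s=G_s-L_s(x)$. The linear form $L_s$ has nonzero coefficients $1/2$ or $1$, their sum is at most $k$, and $L_s$ involves the numerical endpoints of the gap. Put $\eta_s=(1+d_s^2/T_s)/\sqrt{T_s}$, with $\eta_s=\infty$ if $T_s\le0$, and let
\[
\chi(x)=\min\Big\{1,\ \sum_{a}\frac1{x_a}+{\sum_s}'\eta_s(x)\Big\}.
\]
This quantity controls the local relative error between $w$ and $W$. We shall show that its mean is $O(g^{-1/2})$ under both weights. The difficulty is that these weights may concentrate where some $T_s$ is far smaller than $G_s$; see Proposition \ref{prop:sharp}(d). We first bound both weights by a smoothed weight $\wW$. We then compare $\wW$ with $W$ by lowering all the heights.

Set
\[
R=\sqrt g,\qquad\lambda=\frac g{128k},\qquad\rho=\frac{\lambda}{6kR}.
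\]
Thus $\lambda\asymp R^2$, $\rho\asymp R$, and $2k\rho\le\min(\lambda/3,R/384)$. Let $Y$ be the bounded set of $y\in(\rho,\infty)^k$ such that $T_s(y)\ge-2k\rho$ for all non-leaf gaps. For $y\in Y$, write $\hat u_s,\hat v_s,\hat d_s$ for the values of $u_s,v_s,d_s$ at $y$. Let $\hat t_s=T_s(y)^++\lambda$ for a non-leaf gap, and $\hat t_s=T_s(y)$ for a leaf gap. Define
\[
\wQ_s=Q_{\hat t_s}(\hat u_s,\hat v_s),\qquad\wW(y)=\prod_s\wQ_s,\qquad\hat\eta_s=\frac{1+\hat d_s^2/\hat t_s}{\sqrt{\hat t_s}}.
\]
Let $f(T)=(1+T^+)^{-1/2}$ for $-2k\rho\le T\le g/4$, and $f(T)=0$ otherwise. Note that $\int f\lesssim R$. Finally, let
\[
\Lambda(y)=\{x\in(0,\infty)^k:\ \rho\le y_a-x_a\le2\rho\text{ for all }a\}.
\]

\begin{lem}\label{lem:smooth}
Let $(V,\nu)$ be either $W$ with Lebesgue measure, or $w$ with counting measure on $\N^k$. If $y\notin Y$, then $V=0$ on $\Lambda(y)$. If $y\in Y$, then
\begin{align*}
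\int_{\Lambda(y)}V\,d\nu&\lesssim R^k\,\wW(y),\\
\int_{\Lambda(y)}V\chi\,d\nu&\lesssim R^k\,\wW(y)\Big(\frac1R+{\sum_s}'\big(\hat\eta_s+f(T_s(y))\big)\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $x\in\Lambda(y)$ with $V(x)\ne0$, and write $V_s$ for the factors of $V(x)$. We drop the index $s$ when one gap is considered, and $T,u,v,d,\eta$ denote values at $x$. For a non-leaf gap,
\[
T\ge0,\qquad T(y)\le T\le T(y)+2k\rho,\qquad|d-\hat d|\le2\rho.
\]
Hence $y\in Y$. The value $T=0$ is possible only for a middle gap in the discrete case, and then $d=0$.

Put $m_a=x_a/y_a\le1$. Call a non-leaf gap \emph{narrow} if $T(y)\le g/4$ and $\hat d\le R$, and \emph{wide} otherwise. This classification depends only on $y$.

\medskip\noindent\emph{Wide gaps.}
Here $T>g/4$ or $d\ge R/2$. In particular $T>0$, so $V_s\lesssim Q_T(u,v)$ by Lemma \ref{lem:K}(a). Let $U=1+R(R+d)/T$, so that $T+2\lambda/3\le\hat t\le UT$. By the Cauchy--Schwarz inequality,
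\[
\frac{\hat d^2}{\hat t}\le\frac{d^2}{T+\lambda/3}+\frac{(2\rho)^2}{\lambda/3}\le\frac{d^2}T-\frac{c\,d^2g}{T(T+g)}+C\le\frac{d^2}T-cU+C.
\]
For the last step, note that $d^2g/(T(T+g))\asymp(Rd/T)^2$ if $T>g/4$, while it is $\asymp d^2/T\gtrsim U$ if $T\le g/4$ and $d\ge R/2$.

Next we compare the prefactors. Let $M$ be the product of the $m_a$ over the one or two points adjacent to the gap. We claim that $q_T(u,v)\lesssim U^{5/2}Mq_{\hat t}(\hat u,\hat v)$. This is immediate for a side gap. For a middle gap, $q_T\asymp T^{-1/2}\min(1,uv/T)$ and $uv/T\le UM\hat u\hat v/\hat t$. If $u,v\ge R$, then $M\ge1/4$, and the claim follows. Otherwise $\hat u\hat v/\hat t\lesssim U$, so $\hat u\hat v/\hat t\lesssim U\min(1,\hat u\hat v/\hat t)$, and the claim follows again.

Also $\eta\lesssim U^{3/2}\hat\eta$. The factor $e^{-cU}$ absorbs all powers of $U$, so
\begin{equation}\label{eq:wide}
V_s\lesssim M\wQ_s,\qquad V_s\,\eta_s\lesssim M\wQ_s\,\hat\eta_s .
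\end{equation}

\medskip\noindent\emph{Narrow gaps.}
Here $L_s(y)\ge3g/4>\hat d/2$. So the gap is a middle gap, say adjacent to $c<c'$, and
\begin{equation}\label{eq:deep}
\min\big(D_c(y),D_{c'}(y)\big)\ge3g/4-R/2\ge R/4.
\end{equation}
Moreover $\wQ_s\asymp1/R$. Let $t=T$ if $T>0$, and $t=1/2$ if $T=0$. Put $J_s=t^{-1/2}e^{-d^2/8t}$. We have $V_s\lesssim t^{-1/2}\min(1,uv/t)e^{-d^2/4t}$. By considering $v\le2u$ and $v>2u$ separately, we see that $u^{-1}\min(1,uv/t)\lesssim t^{-1/2}+d/t$. The same holds with $v^{-1}$ in place of $u^{-1}$. Since $t\ge T(y)$, it follows that
\begin{equation}\label{eq:narrow}
V_s\lesssim RJ_s\wQ_s,\qquad V_s\min\Big(1,\frac1u+\frac1v+\eta_s\Big)\lesssim RJ_s\wQ_s\,f(T_s(y)).
\end{equation}

The integral of $J_s$ in the variable $v=x_{c'}$ is $O(1)$, uniformly in the other variables. Indeed, $d=2|T-\tau|$, where $\tau=G_s-D_c$ does not depend on $v$, and
\[
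\int_0^\infty T^{-1/2}e^{-(T-\tau)^2/2T}\,dT=\sqrt{2\pi}\,e^{\tau-|\tau|}\le\sqrt{2\pi}.
\]
The integrand is unimodal and is bounded for $T\ge1/2$. So the sum over $T\in\frac12\mathbb Z$, which arises in the discrete case, is also $O(1)$.

\medskip\noindent\emph{Leaf gaps.}
For the leaf gap of $b$ we have $V_s\lesssim T^{-3/2}$, $T\ge x_b$ and $T(y)\le T+2k\rho$. Hence $V_s\lesssim m_b^{-3/2}\wQ_s$. If $b$ is adjacent to a narrow gap, then (\ref{eq:deep}) improves this to $V_s\lesssim\wQ_s$.

\medskip\noindent\emph{Integration.}
Let $\mathcal A$ be the set of points adjacent to two wide gaps. Each such point receives a factor $m_a^2$ from (\ref{eq:wide}). Therefore
\[
V(x)\lesssim\wW(y)\prod_{a\in\mathcal A}m_a^{1/2}\prod_{s\text{ narrow}}RJ_s .
\]
Integrate in the order $x_k,x_{k-1},\ldots,x_1$. The factor $J_s$ for a gap adjacent to $c<c'$ depends only on the $x_a$ with $a\le c'$, and different gaps have different $c'$. So the variable $x_{c'}$ contributes $O(R)$. Every other variable also contributes $O(R)$, since it ranges over an interval of length at most $\rho$. This proves the first bound.

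For the second bound, treat the terms of $\chi$ separately. The term $\eta_s$ of a wide gap is covered by (\ref{eq:wide}). The term $\eta_s$ of a narrow gap, and the terms $1/x_a$ with $a\notin\mathcal A$, are covered by (\ref{eq:narrow}). For $a\in\mathcal A$ we have $m_a^{1/2}/x_a\le(\rho x_a)^{-1/2}$. The $\nu$-integral of this function over an interval of length $\rho$ is $O(1)$ rather than $O(R)$, which gives the term $1/R$.
\end{proof}

\begin{lem}\label{lem:shift}
We have $\int_Y\wW\,dy\lesssim I$. For every non-leaf gap,
\[
\int_Y\wW\,\hat\eta_s\,dy\lesssim\frac IR,\qquad\int_Y\wW\,f(T_s(y))\,dy\lesssim\frac IR .
\]
\end{lem}

\begin{proof}
For $S\ge8\lambda$, define $z=\varphi_S(y)$ by $z_a=\max(y_a/2,\,y_a-S)$. This is a bijection of $(0,\infty)^k$ with Jacobian at least $2^{-k}$. Let $y\in Y$, and consider a non-leaf gap.

If some variable of $L_s$ exceeds $2S$ at $y$, then $T_s(z)\ge T_s(y)+S/2\ge\hat t_s+S/4$ and $d_s(z)\le\hat d_s$. Otherwise all these variables are halved. Then $d_s(z)=\hat d_s/2$ and $T_s(z)=(G_s+T_s(y))/2\ge\hat t_s/2$. In both cases,
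\[
\hat t_s/2\le T_s(z)\le\hat t_s+kS,\qquad\frac{d_s(z)^2}{T_s(z)}\le\frac{\hat d_s^2}{\hat t_s+\min(S/4,\hat t_s)} .
\]
The factors of leaf gaps only increase under $\varphi_S$. By Lemma \ref{lem:Q}(a,b), for each non-leaf gap $s$ we obtain
\begin{equation}\label{eq:shift}
\wW(y)\exp\Big(\frac{\hat d_s^2}{8\hat t_s}\,1_{\{\hat t_s\le S/4\}}\Big)\lesssim(S/\lambda)^{C}\,W(\varphi_S(y)).
\end{equation}
Taking $S=8\lambda$ and integrating gives the first assertion.

For $m\ge0$, let $Y_m$ be the part of $Y$ on which $2^m\lambda\le\hat t_s<2^{m+1}\lambda$. With $S=2^{m+3}\lambda$, (\ref{eq:shift}) gives $\int_{Y_m}\wW e^{\hat d_s^2/8\hat t_s}\lesssim2^{Cm}I$. Apply the inequality $\xi\le h+e^{\xi-h}$ with $\xi=\hat d_s^2/8\hat t_s$ and $e^h=2^{Cm}$. It follows that
\[
\int_{Y_m}\wW\,\hat\eta_s\,dy\lesssim(m+1)\,2^{-m/2}\,I/R .
\]
Summing over $m$ proves the second assertion.

For the third, (\ref{eq:shift}) shows that for every $S\in[8\lambda,16\lambda]$,
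\[
\int_Y\wW f(T_s(y))\,dy\lesssim\int W(z)\,f\big(T_s(\varphi_S^{-1}z)\big)\,dz .
\]
Fix $z$. The coordinates of $\varphi_S^{-1}z$ are $z_a+\min(z_a,S)$, so $S\mapsto T_s(\varphi_S^{-1}z)$ is nonincreasing and piecewise linear. Where its value is at most $g/4$, some variable of $L_s$ is at least $3g/4k>2S$. The slope there is therefore at most $-1/2$. Hence the integral of $f(T_s(\varphi_S^{-1}z))$ over $S\in[8\lambda,16\lambda]$ is at most $2\int f\lesssim R$. Averaging over $S$ gives the bound $O(IR/\lambda)=O(I/R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(a) For each $x$, the set of $y$ with $x\in\Lambda(y)$ has volume $\rho^k$. Integrating Lemma \ref{lem:smooth} over $y$ and using Lemma \ref{lem:shift}, we obtain
\begin{equation}\label{eq:mean}
I\asymp\int_Y\wW\,dy<\infty,\qquad\sum_nw(n)\chi(n)+\int W\chi\,dx\lesssim\frac IR .
\end{equation}

Let $n=\lceil x\rceil$, taken coordinatewise, and let $c_0$ be a small constant. If $\chi\le c_0$ at one of $x$ and $n$, then $\chi$ varies by a bounded factor on the segment between them. In that case, Lemma \ref{lem:K}(c) and (\ref{eq:leaf}) give $w(n)=W(n)(1+O(\chi(x)))$. Lemma \ref{lem:Q}(b,c) gives $|\nabla\log W|\lesssim\chi$ on the segment, so $W(n)=W(x)(1+O(\chi(x)))$. In the remaining case $\chi(x)$ and $\chi(n)$ both exceed $c_0$. Thus in all cases
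\[
|w(n)-W(x)|\lesssim w(n)\chi(n)+W(x)\chi(x).
\]
Integrating over $x$ and using (\ref{eq:mean}), we find that $\sum_nw(n)=I(1+O(1/R))$. Part (a) now follows from Theorem \ref{thm:exact}, since $4^N/C_N=\sqrt\pi N^{3/2}(1+O(1/N))$ and $g\le N$.

\smallskip
(b) By (a), only the lower bound for bounded $g$ remains. Then $R$, $\lambda$ and $\rho$ are of order $1$. By (\ref{eq:mean}) and Lemma \ref{lem:shift}, there is a constant $M$ such that $\int_{Y'}\wW\gtrsim I$, where $Y'$ is the part of $Y$ on which $\hat\eta_s\le M$ for all non-leaf gaps. Fix a large integer constant $S$. For $y\in Y'$, put $n_a=\max(1,\lceil y_a\rceil-S)$. Then $n_a\asymp y_a$, $n_a\le y_a+1$ and $d_s(n)\le\hat d_s+1$. We claim that each factor of $w(n)$ is at least $c\,\wQ_s$.

For leaf gaps this follows from (\ref{eq:leaf}). Consider a non-leaf gap such that $n_a>1$ for some variable of $L_s$. Then $\hat t_s+S/4\le T_s(n)\le\hat t_s+kS$, provided that $S$ is large. Consequently $d_s(n)\le2T_s(n)$, $\eta_s(n)\lesssim1$, and
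\[
d_s(n)^2/T_s(n)\le\hat d_s^2/\hat t_s+4/S.
\]
The claim follows from Lemma \ref{lem:K}(b).

Finally, suppose that $n_a=1$ for all variables of $L_s$. By (\ref{eq:pos}), the factor equals $C_m/4^m$ for some $0\le m\le G_s$, and so it is at least $cG_s^{-3/2}$. These variables are bounded at $y$, so $\wQ_s\lesssim\hat t_s^{-3/2}\lesssim G_s^{-3/2}$. This proves the claim.

The set of $y$ that give a particular $n$ has bounded volume. Hence $\sum_nw(n)\gtrsim\int_{Y'}\wW\gtrsim I$.
\end{proof}

\subsection{The Product Formula}

Suppose that all gaps are positive. Let $W_0(x)=\prod_sQ_{G_s}(u_s,v_s)$, which is $W$ with each $T_s$ replaced by $G_s$. This function is a product over the points $b$, and the factor of $b$ involves only the variables of the children of $b$. By (\ref{eq:semi}),
\begin{equation}\label{eq:I0}
I_0:=\int W_0\,dx=\prod_{b=0}^k\frac{2^{r_b}}{\sqrt\pi\,\ell_b^{3/2}},\qquad\text{so that}\qquad\frac{B_N}{\Pi_N}=\frac I{I_0}.
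\end{equation}
Let $\E$ denote expectation under the density $W_0/I_0$. For $a\ge1$, let $\alpha_a$ and $\beta_a$ be the sums of the gaps of its parent that come before and after $a$. By (\ref{eq:semi}) again, $x_a$ has density proportional to
\begin{equation}\label{eq:maxwell}
x^2\exp\Big(-\frac{\alpha_a+\beta_a}{4\alpha_a\beta_a}\,x^2\Big).
\end{equation}

Put $Z(x)=\sum_s(1+d_s^2/G_s)$. Lemma \ref{lem:Q}(a) and (\ref{eq:I0}) give, with an absolute constant $C$,
\begin{equation}\label{eq:Z}
\E\,e^{d_s^2/8G_s}\le C,\qquad\E\,e^{Z/8}\le C^k.
\end{equation}
Each $x_a$ is at most the sum of the $d_s$ over the gaps of its parent. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:D}
|T_s-G_s|\le\max_aD_a\le\sum_{s'}d_{s'}\le\sqrt{(N+1)Z}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $\delta=g^{-1/2}+\sqrt N/H$, which is $O(1)$. By Theorem \ref{thm:uniform}(a), it suffices to prove that $I=I_0(1+O(\delta))$. Let $Z_0=H^2/(4(N+1))$.

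We first show that $W\lesssim W_0$ on $\{Z\le Z_0\}$. The leaf factors of $W$ are at most those of $W_0$. For a middle gap, (\ref{eq:D}) gives $T_s\ge G_s/2$, so Lemma \ref{lem:Q}(a) applies. The same lemma covers a side gap with $T_s\ge G_s/2$. If a side gap has $0<T_s<G_s/2$, then $u_s\ge G_s\ge1$, and the ratio of the two factors is at most $(G_s/T_s)^{3/2}e^{-G_s/8T_s}\lesssim1$.

Next, $|T_s-G_s|/G_s\lesssim\delta\sqrt Z$ for every gap. For side gaps this holds because $G_s-T_s=d_s/2$, and for the others it follows from (\ref{eq:D}). By Lemma \ref{lem:Q}(c), we have $W=W_0(1+O(\delta Z^{3/2}))$ whenever $\delta Z^{3/2}$ is small. Combining the two estimates gives $|W-W_0|\lesssim\delta Z^{3/2}W_0$ on all of $\{Z\le Z_0\}$. By (\ref{eq:Z}),
\[
\int_{Z\le Z_0}W\,dx=I_0\big(1+O(\delta+e^{-Z_0/8})\big)=I_0(1+O(\delta)).
\]

It remains to bound the integral of $W$ over $\{Z>Z_0\}$. For $x\in\Lambda(y)$ we have $Z(x)\lesssim Z(y)$. By Lemma \ref{lem:smooth}, the integral is therefore at most a constant times the integral of $\wW$ over $\{y\in Y:Z(y)>cZ_0\}$. For a non-leaf gap we have $\hat t_s\le2G_s$, and (\ref{eq:D}) gives $G_s/\hat t_s\lesssim1+\sqrt{NZ}/g$. By Lemma \ref{lem:Q}(a),
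\[
\wW\lesssim\big(1+\sqrt{NZ}/g\big)^C\prod_sQ_{2G_s}\lesssim\big(2+\sqrt N/g\big)^Ce^{-Z/32}\prod_sQ_{4G_s}.
\]
The last product has integral $O(I_0)$, by (\ref{eq:I0}). Hence
\[
\int_{Z>Z_0}W\,dx\lesssim\big(2+\sqrt N/g\big)^Ce^{-cH^2/N}I_0 .
\]
If $A_k$ is large enough, then (\ref{eq:sep}) makes this $O(e^{-cH^2/2N}I_0)=O(\delta I_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By Theorem \ref{thm:uniform}(a), it suffices to evaluate $I/I_0$. On the support of $W$ we have $x_1+x_2<2G=O(\sqrt N)$. So the side and leaf factors of $W$ are uniformly asymptotic to those of $W_0$.

Use the variables $m=(x_1+x_2)/2$ and $\Delta=x_1-x_2$. For each $m<G$, the integral in $\Delta$ of the middle factor $Q_{G-m}(x_1,x_2)$ is at most $2$. If $m/G$ stays in a compact subset of $(0,1)$, this integral tends to $2$ and is concentrated on $|\Delta|=o(G)$. After division by $G^2N^{-3}$, the product of the side factors is a bounded equicontinuous function of $x/G$, with integral of order $1$ along the diagonal. Using (\ref{eq:semi}) and $G=o(N)$ for $I_0$, we conclude that
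\[
\frac I{I_0}\sim\frac{\int_0^GQ_\alpha(m,*)Q_\beta(m,*)\,dm}{\int_0^\infty Q_\alpha(m,*)Q_\beta(m,*)\,dm}.
\]
This is the stated ratio.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Here $W(x)=\pi^{-3/2}x^{1/2}(g-x/2)^{-3}e^{-x^2/(2g-x)}$ for $0<x<2g$, and $I\asymp g^{-9/4}$. The midpoint rule gives
\[
\Big|\sum_nW(n)-I\Big|\lesssim\int_0^{1/2}W+\int_{1/2}^\infty|W''|\lesssim g^{-3}\asymp g^{-3/4}I.
\]
By Lemma \ref{lem:K}(a), the terms with $n>g^{2/3}$ are negligible for both $w$ and $W$. For the other terms, (\ref{eq:leaf}) and (\ref{eq:llt}) give
\[
\frac{w(n)}{W(n)}=1+\frac3{8n}+O\Big(\frac1{n^2}+\frac1g+\frac{n^4}{g^3}\Big).
\]
Under the weights $W(n)/I$, the term $3/(8n)$ contributes $\asymp g^{-1/2}$ and the error terms contribute $O(g^{-3/4})$.

\smallskip
(b) Let $\kappa_x=\frac12K_{g-x/2}(x,*)$, which vanishes for $x>g$. By Theorem \ref{thm:exact}, (\ref{eq:leaf}) and Lemma \ref{lem:K}(c), we have $P_N/\Pi_N\to\sum_xx\kappa_x$. Run a simple random walk from $1$ until it hits $0$ or makes its $g$th up-step. It stops at $x+1$ with probability $\kappa_x$. Optional stopping gives $\sum_x(x+1)\kappa_x=1$. Also $\sum_x\kappa_x$ is the probability of avoiding $0$ for $2g$ steps, which is $4^{-g}\binom{2g}g$.

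\smallskip
(c) The comparison of side factors in the proof of Theorem \ref{thm:product}, together with Theorem \ref{thm:uniform}(a), gives
\[
P_N/\Pi_N=\E\,(1+x_1/H)^{-3/2}+O(N^{-1/2}).
\]
By (\ref{eq:maxwell}), $x_1$ is a fixed random variable multiplied by a number of order $\sqrt N$. So the expectation is less than $1$ by an amount $\asymp\sqrt N/H$. This dominates the error term when $H\le cN$ and $c$ is small.

\smallskip
(d) Let point $1$ be the only child of the root, and let it have children $2$ and $3$. Give point $1$ the gaps $g,H,g$, and make the other four gaps at least $N/5$. Then $I_0\asymp N^{-9/2}H^{-3/2}$, and $P_N>0$ by (\ref{eq:pos}). Consider the region
\[
H-3g\le x_1\le H-2g,\qquad\sqrt g/2\le x_2,x_3\le\sqrt g,
\]
whose volume is of order $g^2$. There the three gaps of point $1$ have times of order $g$, and their factors are of orders $g^{-1}$, $g^{-1/2}$ and $g^{-1}$. The leaf factors are of order $N^{-3/2}$. The gaps of the root have times at least $N/6$, so each has a factor at least $cHN^{-3/2}e^{-3H^2/2N}$. By Theorem \ref{thm:uniform}(b),
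\[
\frac{P_N}{\Pi_N}\asymp\frac I{I_0}\gtrsim\Big(\frac{\sqrt N}g\Big)^{1/2}\Big(\frac H{\sqrt N}\Big)^{7/2}e^{-3H^2/N}\ge\Big(\frac{\sqrt N}g\Big)^{1/4}\to\infty.\qedhere
\]
\end{proof}

\section{A Growing Number of Points}

In this section constants depend only on $\epsilon$, and we may assume that $N$ is large. Let
\[
G_*=\epsilon N/k,\qquad\delta=k/\sqrt N,\qquad\theta=k^{5/2}/\sqrt N\le1.
\]
We retain $W_0$, $\E$ and $Z$ from Section 5.2, and first identify the leading correction to the product formula.

\begin{prop}\label{prop:first}
Under the hypotheses of Theorem \ref{thm:growing},
\[
\frac{P_N(\Gamma)}{\Pi_N(\Gamma)}=1+\frac32\sum_{b=1}^k\frac{(r_b-1)\,\E D_b}{\ell_b}+O\Big(\theta^2+\frac{k^2}{\sqrt N}\Big).
\]
\end{prop}

\begin{proof}
Let $\mathcal Z=\{x:Z(x)\le N^{1/3}\}$. On $\mathcal Z$, (\ref{eq:D}) gives $|T_s-G_s|/G_s\lesssim\delta\sqrt Z=o(1)$. By Lemma \ref{lem:Q}(c),
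\[
\log\frac W{W_0}=\mathcal L+O(\delta^2Z^2),\qquad\mathcal L:=\sum_s(T_s-G_s)\,\partial_T\log Q_T(u_s,v_s)\big|_{T=G_s}.
\]
Moreover $|\mathcal L|\lesssim\delta Z^{3/2}$ for all $x$.

Rounding the coordinates of $x\in\mathcal Z$ up or down changes each $T_s$ by at most $k\le\sqrt{G_*}$, and each $d_s$ by at most $1$. Also $Z/\sqrt{G_*}=o(1)$. The prefactors increase with $u$ and $v$. So Lemma \ref{lem:K}(c), Lemma \ref{lem:Q} and (\ref{eq:leaf}) give
\[
w(\lfloor x\rfloor)\,e^{-CZ/\sqrt{G_*}}\le W(x)\le w(\lceil x\rceil)\,e^{CZ/\sqrt{G_*}},
\]
where $w=0$ if some coordinate is $0$.

Now let $x\notin\mathcal Z$ and $n=\lfloor x\rfloor$. Then $Z(n)\ge cN^{1/3}$. Each factor of $w(n)$ is $O(e^{-d_s^2/4G_s})$, and $w(n)=0$ unless all $n_a\le N$. Since $I_0\ge(CN)^{-3k}$ and $k\log N=o(N^{1/3})$, the integral of $w(\lfloor x\rfloor)$ outside $\mathcal Z$ is $O(e^{-cN^{1/3}}I_0)$. It follows that, up to $O(e^{-cN^{1/3}})$, the ratio $\sum_nw(n)/I_0$ lies between the two numbers
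\[
\E\Big[\exp\Big(\mathcal L\pm C\big(\delta^2Z^2+Z/\sqrt{G_*}\big)\Big);\ \mathcal Z\Big].
\]
By (\ref{eq:Z}), the probability that $Z>t$ is at most $e^{-t/16}$ for $t\ge Ck$. The exponent above is $O(\theta(Z/k)^2)$, and on $\mathcal Z$ it is also $o(Z)$. Expanding the exponential to second order and applying Theorem \ref{thm:exact}, we obtain
\[
P_N/\Pi_N=1+\E\mathcal L+O\big(\theta^2+k^{3/2}/\sqrt N\big).
\]

It remains to compute $\E\mathcal L$. For a gap of $b$, the difference $T_s-G_s$ equals $D_b$, $-u_s/2$ or $-D_b-(u_s+v_s)/2$, according as it is a leaf, side or middle gap. By (\ref{eq:maxwell}) we have $\E x_a^2\lesssim N$. So, by Lemma \ref{lem:Q}(c) and (\ref{eq:Z}), the terms $u_s/2$ and $v_s/2$ contribute $O(k\sqrt N/G_*)=O(k^2/\sqrt N)$ in total.

The variable $D_b$ is independent of the variables of the children of $b$. Differentiating (\ref{eq:I0}) with respect to a gap $G_s$ of $b$ gives
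\[
\E\,\partial_T\log Q_T(u_s,v_s)\big|_{T=G_s}=-\frac3{2\ell_b}.
\]
The point $b$ has one leaf gap if $r_b=0$, and $r_b-1$ middle gaps otherwise. In both cases the terms involving $D_b$ contribute $\frac32(r_b-1)\E D_b/\ell_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
By (\ref{eq:Z}) and (\ref{eq:D}), we have $\E D_b\lesssim\sqrt{Nk}$. Also $\ell_b\ge(r_b+1)G_*$. So the sum in Proposition \ref{prop:first} is $O(k\sqrt{Nk}/G_*)=O(\theta)$. This proves the first statement.

For the second, let $k=2m\sim cN^{1/5}$. Take the tree with two points in each of the generations $1,\ldots,m$, in which the root and one point of each generation before the last have two children. Let every gap equal $G$ or $G+1$, where $G=\lfloor(N+1)/(2k+1)\rfloor\ge N/4k$. These choices determine an admissible configuration.

By (\ref{eq:maxwell}), we have $\E x_a\sim\kappa\sqrt G$ uniformly in $a$, where $\kappa=4\sqrt{2/(3\pi)}$. In each generation $t<m$, the leaf has $\ell_b\sim G$ and the other point has $\ell_b\sim3G$. Together they contribute $-(1+o(1))\kappa t/\sqrt G$ to the correction in Proposition \ref{prop:first}. The last generation contributes $O(m/\sqrt G)$. Hence
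\[
\frac{P_N}{\Pi_N}=1-(1+o(1))\frac{\kappa m^2}{2\sqrt G}+O(\theta^2)+o(1).
\]
Since $m^2/\sqrt G\asymp\theta\to c^{5/2}$, the right side is bounded above by a constant less than $1$ when $c$ is small and $N$ is large.
\end{proof}

\end{document}
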